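\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{exa}[theo]{Example}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathfrak T}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Unbounded convergence and control measures]{Unbounded convergence and the control measure problem for distributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Unbounded convergence in a distributive uniform lattice is modelled on convergence in measure. We determine the rate of exhaustivity which forces it to be convergence in measure. For a lattice semimetric, let $\sigma(n)$ be the supremum of the shortest step over all chains with $n$ steps. If a Hausdorff lattice uniformity is generated by semimetrics with $\sum\sigma(n)/(n\log n)<\infty$ on each order interval, then the lattice embeds in a measure algebra so that unbounded convergence becomes local convergence in measure. The condition is sharp: at any divergent rate there is a complete distributive lattice with an order continuous metric and no nonconstant continuous homomorphism into any Hausdorff Lebesgue locally solid Riesz space. In particular, the Kalton--Roberts theorem fails for distributive lattices. For compact lattices no rate is needed, provided that submeasures are allowed: every compact distributive lattice, and every compact semilattice, embeds in a power of Talagrand's Maharam algebra. Measure algebras do not suffice for this.
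\end{abstract}
\maketitle

\section{Introduction}

Weber's uniform lattices \cite{W91,W93} are lattices carrying a uniformity for which $\vee$ and $\wedge$ are uniformly continuous. They give a common framework for topological Boolean rings and locally solid Riesz spaces. Abela, Chetcuti and Weber \cite{ACW} showed that unbounded convergence belongs to this framework. With a distributive uniform lattice $(L,u)$ they associate a uniformity $u^*$ such that $x_\gamma\to x$ w.r.t.\ $u^*$ iff $(x_\gamma\wedge b)\vee a\to(x\wedge b)\vee a$ w.r.t.\ $u$ for all $a\le b$. For Riesz spaces this is the unbounded $\tau$-convergence of \cite{T}.

The model for this theory is convergence in measure, which is the unbounded norm convergence of $L_1$ over a probability space (see \cite{DOT}). One would like to know when an abstract unbounded convergence is of this form. For Boolean algebras this is Maharam's control measure problem. Kalton and Roberts \cite{KR} proved that a uniformly exhaustive submeasure is equivalent to a measure, and Talagrand \cite{Ta} proved that exhaustivity is not enough. There are control and representation theorems for modular functions on complemented lattices \cite{ABC,W02}. Without complements even the compact case is delicate: Lawson \cite{La} found a compact distributive lattice with no nonconstant continuous homomorphism into $[0,1]$.

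We give a sharp answer for distributive lattices in terms of the rate of exhaustivity. For a semimetric $d$ under which the maps $x\mapsto x\vee z$ and $x\mapsto x\wedge z$ are nonexpansive, put
\begin{equation}\label{sigma}
\sigma_d(n):=\sup\Bigl\{\min_{1\le i\le n}d(x_{i-1},x_i)\,:\,x_0\le x_1\le\dots\le x_n\Bigr\}.
\end{equation}
On a Boolean algebra, $\sigma_d(n)\to0$ is the hypothesis of Kalton and Roberts. For lattices the right hypothesis turns out to be
\begin{equation}\tag{L}
\sum_{n\ge2}\frac{\sigma_d(n)}{n\log n}<\infty .
\end{equation}
If $u$ is Hausdorff and is generated by semimetrics satisfying (L) on order intervals, then $L$ embeds in a measure algebra in such a way that $u^*$-convergence is local convergence in measure (Theorem \ref{main}). This leads to a characterization of the complete sublattices of measure algebras (Corollary \ref{vN}).

Once the series is allowed to diverge, no representation survives. We construct complete distributive lattices with an order continuous metric, and with a prescribed divergent bound for $\sigma_d$, on which every continuous homomorphism into a Hausdorff Lebesgue locally solid Riesz space is constant (Theorem \ref{exotic}). Thus $\sigma_d(n)=O((\log\log n)^{-\alpha})$ guarantees a representation if $\alpha>1$, and does not if $\alpha=1$. It also follows that the order continuous part of the theory in \cite{ACW} cannot be reduced, by embedding, to its counterpart for Riesz spaces.

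Compact lattices behave differently. Every compact distributive lattice embeds in a power of one fixed Maharam algebra, the one constructed by Talagrand (Corollary \ref{compact}). So this algebra plays the role which, by Lawson's example, the unit interval cannot play. No measure algebra can play it either (Example \ref{lawson}).

Section 2 collects the tools. Section 3 proves the representation by measures; it also settles, in the negative, the question raised after \cite[Theorem 5.6]{ACW} (Example \ref{dense}). Section 4 treats compact lattices, and Section 5 shows that (L) is sharp.

\section{Lattice semimetrics -- notation and tools}

All lattices are distributive. Let $D(L)$ be the set of real-valued semimetrics $d$ on the lattice $L$ with
\[d(x\vee z,y\vee z)\le d(x,y),\qquad d(x\wedge z,y\wedge z)\le d(x,y)\qquad(x,y,z\in L).\]
Every lattice uniformity on $L$ is generated by a subset of $D(L)$ \cite[Corollaries 1.4 and 1.6]{W3}. The maps $f_{a,b}(x):=(x\wedge b)\vee a$ are lattice homomorphisms, and they are nonexpansive for each $d\in D(L)$. We shall use without comment that $d(x\wedge y,y)=d(x,x\vee y)\le d(x,y)$, and that $d(x',y')\le d(x,y)$ if $x\le x'\le y'\le y$.

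If $D\subseteq D(L)$ generates $u$, then $u^*$ is generated by the semimetrics
\[d_{a,b}(x,y):=d(f_{a,b}(x),f_{a,b}(y))\qquad(d\in D,\ a\le b),\]
which again belong to $D(L)$. It is Hausdorff iff $u$ is \cite[Corollary 4.7]{ACW}, and it equals $u$ if $L$ is bounded.

A lattice uniformity is \emph{exhaustive} if all monotone sequences are Cauchy. It is \emph{order continuous} (o.c.) if $x_\gamma\uparrow x$ and $x_\gamma\downarrow x$ each imply $x_\gamma\to x$. The completion of a Hausdorff distributive uniform lattice is again a distributive uniform lattice (see \cite[Proposition 1.3.1]{W91}).

\begin{theo}[\cite{W93}, 6.1, 6.3, 6.14, 7.1.2 and 7.2.4]\label{weber}
\leavevmode
\begin{enumerate}[{\rm(i)}]
\item The completion of an exhaustive Hausdorff uniform lattice is a complete lattice, and its uniformity is o.c.
\item Any two Hausdorff o.c.\ lattice uniformities on a complete lattice induce the same topology.
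\end{enumerate}
\end{theo}

\begin{defi}
Let $d\in D(L)$ and let $\sigma_d$ be given by \eqref{sigma}. We call $d$ \emph{uniformly exhaustive} if $\sigma_d(n)\to0$. We say that $d$ satisfies \emph{Condition} (L) if $\sum_{n\ge2}\sigma_d(n)/(n\log n)<\infty$.
\end{defi}

The sequence $\sigma_d$ is decreasing. By merging steps one sees that every finite chain has fewer than $n$ steps of length greater than $\sigma_d(n)$. Hence uniformly exhaustive semimetrics generate an exhaustive uniformity. For a decreasing sequence $s_n\ge0$ and an integer $c\ge1$,
\begin{equation}\label{cond}
\sum_{n\ge2}\frac{s_n}{n\log n}<\infty\quad\Longleftrightarrow\quad\sum_{k\ge1}s_{2^{2^{ck}}}<\infty ,
\end{equation}
because the sum of $1/(n\log n)$ over $2^{2^{ck}}\le n<2^{2^{c(k+1)}}$ stays between two positive constants.

By Stone's representation, a lattice with $0\ne1$ is a lattice of clopen subsets of a compact Hausdorff space $P$, with $0=\emptyset$ and $1=P$. Set operations in $L$ refer to such a representation. The next lemma is our substitute for subadditivity.

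\begin{lem}\label{cover}
Let $d\in D(L)$, $x\le y$ and $a_i\le b_i$ in $L$. If $y\setminus x\subseteq\bigcup_{i=1}^n(b_i\setminus a_i)$, then $d(x,y)\le\sum_{i=1}^n2^{i-1}d(a_i,b_i)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $x':=f_{x,y}(a_1)$ and $y':=f_{x,y}(b_1)$. Then $x\le x'\le y'\le y$ and $d(x',y')\le d(a_1,b_1)$. Both $x'\setminus x$ and $y\setminus y'$ miss $b_1\setminus a_1$. So each of $d(x,x')$ and $d(y',y)$ is at most $\sum_{i=2}^n2^{i-2}d(a_i,b_i)$.
\end{proof}

In particular, suppose that $P$ is covered by finitely many differences $b\setminus a$, divided into groups so that the $j$-th group has at most $r_j$ members, each with $a\le b$ and $d(a,b)\le\varepsilon_j$. Then
\begin{equation}\label{groups}
d(0,1)\le\sum_j2^{r_1+\dots+r_j}\varepsilon_j .
\end{equation}

For $1\le i\le r$ let $M_i(x_1,\dots,x_r):=\bigvee_{|I|=i}\bigwedge_{j\in I}x_j$. This is the set of points lying in at least $i$ of the $x_j$. A function $h$ from $L$ into a commutative group is \emph{modular} if $h(x\vee y)+h(x\wedge y)=h(x)+h(y)$. Lattice homomorphisms into commutative $\ell$-groups are increasing and modular. Every modular $h$ satisfies
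\begin{equation}\label{sort}
\sum_{j=1}^rh(x_j)=\sum_{i=1}^rh\bigl(M_i(x_1,\dots,x_r)\bigr).
\end{equation}
Indeed, neither side changes when two entries are replaced by their join and meet, and finitely many such replacements make the tuple decreasing.

\section{Unbounded convergence as convergence in measure}

In the first three results of this section, $L$ is a lattice of clopen subsets of the compact space $P$ which contains $0=\emptyset$ and $1=P$, and $d\in D(L)$ satisfies Condition (L). Random elements of $L$ take only finitely many values.

The first lemma says that a random element which is unlikely to contain any given point is small on average. It is the step that needs the convergence of the series.

\begin{lem}\label{rare}
For every $\varepsilon>0$ there is $\eta>0$ such that the following holds for all $x\le y$ in $L$ and all random elements $A$ of $L$.
\begin{enumerate}[{\rm(i)}]
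\item If $\PP(p\in A)\le\eta$ for all $p\in y\setminus x$, then $\EE\,d(x,f_{x,y}(A))\le\varepsilon$.
\item If $\PP(p\notin A)\le\eta$ for all $p\in y\setminus x$, then $\EE\,d(f_{x,y}(A),y)\le\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (ii) is (i) for the dual lattice, realized by complements, so we prove (i). Let $n_k:=2^{2^k}$ and $e_k:=\sigma_d(n_{k-1})+d(0,1)/n_{k-1}$. Since $n_k=n_{k-1}^2$, the mean length of the steps of a chain with $n_k$ steps is at most $e_k$. By \eqref{cond} there is $k_0\ge1$ with $2\sum_{k\ge k_0}e_k\le\varepsilon$. Put $\eta:=n_{k_0}^{-2}$.

Let $F$ be the finite sublattice of $[x,y]$ generated by $x$ and the values of $f_{x,y}(A)$. Call a random element $Z$ of $F$ \emph{$k$-rare} if $\PP(p\in Z)\le n_k^{-2}$ for all $p\in y\setminus x$. Let $c_k$ be the supremum of $\EE\,d(x,Z)$ over all $k$-rare $Z$. It suffices to show that $c_{k_0}\le\varepsilon$. Each element of $F$ other than $x$ contains a point of $y\setminus x$, so $c_k\le|F|\,n_k^{-2}d(0,1)\to0$. It therefore remains to prove that
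\[c_k\le c_{k+1}+2e_k .\]

Let $Z$ be $k$-rare, let $n:=n_k$, and let $Z,Z_1,\dots,Z_{2n}$ be independent and identically distributed. Put
\[Y_0:=x,\qquad Y_i:=Z_1\vee\dots\vee Z_i,\qquad Y':=Z_{n+1}\vee\dots\vee Z_{2n}.\]
For $1\le i\le n$ we have
\[d(Z\wedge Y_n,Z)\le d(Z\wedge Y_{i-1},Z)=d(Y_{i-1},Y_{i-1}\vee Z),\]
and the last term has the same distribution as $d(Y_{i-1},Y_i)$. Taking expectations and averaging over $i$ gives $\EE\,d(Z\wedge Y_n,Z)\le e_k$. The same bound holds with $Y'$ in place of $Y_n$. Hence $Z':=Z\wedge Y_n\wedge Y'$ satisfies $\EE\,d(Z',Z)\le2e_k$. By independence, $\PP(p\in Z')\le n^{-2}\cdot n^{-1}\cdot n^{-1}=n_{k+1}^{-2}$ for $p\in y\setminus x$. So $Z'$ is $(k+1)$-rare, and $\EE\,d(x,Z)\le c_{k+1}+2e_k$.
\end{proof}

We now pass from random elements to random intervals, by a threshold vote among independent copies.

\begin{lem}\label{vote}
For every integer $r\ge2$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. If $A\le B$ are random elements of $L$ with $d(A,B)\le\delta$, then
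\[\{p\in P:\PP(p\in B\setminus A)\ge2/r\}\]
is covered by fewer than $r$ sets $y\setminus x$, where $x\le y$ in $L$ and $d(x,y)\le\varepsilon$.
\end{lem}

\begin{proof}
Take $\eta$ from Lemma \ref{rare} for $\varepsilon/3$, choose an integer $s\ge r^2/\eta$, and put $\delta:=\varepsilon/(3s)$. Let $\alpha(p):=\PP(p\in A)$ and $\beta(p):=\PP(p\in B)$. For $1\le i<r$ put
\[x_i:=\{\alpha\ge i/r\},\qquad y_i:=x_i\cup\{\beta\ge(i+1)/r\}.\]
These sets belong to $L$, being unions of intersections of values of $A$ and $B$. If $\beta(p)-\alpha(p)\ge2/r$, then $p\in y_i\setminus x_i$ for $i=\lfloor r\alpha(p)\rfloor+1$.

Fix $i$. Take independent copies $(A_1,B_1),\dots,(A_s,B_s)$ of $(A,B)$, let $t:=\lceil(i+\frac12)s/r\rceil$, and put
\[A':=M_t(A_1,\dots,A_s),\qquad B':=M_t(B_1,\dots,B_s).\]
As a function of any one variable, $M_t$ has the form $f_{a,b}$. Hence $d(A',B')\le s\delta=\varepsilon/3$. For $p\in y_i\setminus x_i$ we have $\alpha(p)<i/r$ and $\beta(p)\ge(i+1)/r$. By Chebyshev's inequality, $\PP(p\in A')$ and $\PP(p\notin B')$ are then at most $r^2/s\le\eta$. With $f:=f_{x_i,y_i}$, Lemma \ref{rare} gives
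\[d(x_i,y_i)\le\EE\,d(x_i,f(A'))+\EE\,d(A',B')+\EE\,d(f(B'),y_i)\le\varepsilon.\qedhere\]
\end{proof}

The measure is obtained by a separation argument in the manner of Kelley \cite{Ke}.

\begin{prop}\label{measure}
If $d(0,1)>0$, there is a Radon probability measure $\mu$ on $P$ such that $\mu(x\sd y)\to0$ uniformly as $d(x,y)\to0$.
\end{prop}

\begin{proof}
For $j\ge1$ let $r_j:=2^{j+1}$. Choose $\varepsilon_j>0$ with $\sum_j2^{r_1+\dots+r_j}\varepsilon_j<d(0,1)$, and take $\delta_j$ from Lemma \ref{vote} for $r_j$ and $\varepsilon_j$. Let $\mathcal K\subseteq C(P)$ be the convex hull of the functions $2^j\chi_{b\setminus a}$, where $j\ge1$, $a\le b$ and $d(a,b)\le\delta_j$.

Every $g\in\mathcal K$ is a finite convex combination of functions $p\mapsto2^j\,\PP(p\in B_j\setminus A_j)$, at most one for each $j$, where $A_j\le B_j$ and $d(A_j,B_j)\le\delta_j$. If $g>1$ everywhere, then each $p$ satisfies $\PP(p\in B_j\setminus A_j)\ge2/r_j$ for some $j$. By Lemma \ref{vote} and \eqref{groups}, this contradicts the choice of the $\varepsilon_j$.

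So $\mathcal K$ misses the open convex set $\{g\in C(P):\min g>1\}$. A nonzero functional separating the two sets, with the larger values on the second, must be positive. After normalization it is a probability measure $\mu$ with $\int g\,d\mu\le1$ for $g\in\mathcal K$. Thus $\mu(b\setminus a)\le2^{-j}$ whenever $a\le b$ and $d(a,b)\le\delta_j$. Since $x\sd y$ is the union of $(x\vee y)\setminus x$ and $(x\vee y)\setminus y$, we get $\mu(x\sd y)\le2^{1-j}$ whenever $d(x,y)\le\delta_j$.
\end{proof}

\begin{theo}\label{main}
Let $(L,u)$ be a Hausdorff distributive uniform lattice. Suppose that $u$ is generated by a set $D\subseteq D(L)$ such that the restriction of each $d\in D$ to each order interval satisfies Condition {\rm(L)}. Then there is an injective lattice homomorphism $h$ from $L$ into the measure algebra of a direct sum of probability spaces such that, for every net $(x_\gamma)$ and every $x$ in $L$,
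\[x_\gamma\to x\ \text{ w.r.t.\ }u^*\quad\Longleftrightarrow\quad\chi_{h(x_\gamma)}\to\chi_{h(x)}\ \text{ locally in measure.}\]
\end{theo}

\begin{proof}
The semimetrics $d_{a,b}$ satisfy (L) on all of $L$, so $u^*$ is exhaustive. Let $(\tilde L,w)$ be the completion of $(L,u^*)$. By Theorem \ref{weber}(i), $\tilde L$ is a complete lattice and $w$ is o.c. The continuous extensions of the $d_{a,b}$ belong to $D(\tilde L)$ and generate $w$. They still satisfy (L), because a finite chain in $\tilde L$ is a limit of chains in $L$: approximate its terms and take successive joins.

Let $x<y$ in $\tilde L$, and choose one of these extensions, $\rho$, with $\rho(x,y)>0$. Apply Proposition \ref{measure} to $([x,y],\rho)$ and compose with $f_{x,y}$. This gives a uniformly continuous lattice homomorphism $h_{x,y}$ from $\tilde L$ into the measure algebra of a probability space, with $h_{x,y}(x)=0$ and $h_{x,y}(y)=1$. These homomorphisms separate points, since a homomorphism which separates $z\wedge z'$ from $z\vee z'$ separates $z$ from $z'$.

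Their initial uniformity is therefore a Hausdorff lattice uniformity. It is coarser than $w$, hence o.c., and by Theorem \ref{weber}(ii) it induces the $w$-topology. Take for $h$ the restriction of $(h_{x,y})_{x<y}$ to $L$. The assertion follows, because local convergence in measure on a direct sum is convergence in measure on each summand.
\end{proof}

The hypothesis holds, for instance, if each $d\in D$ has bounded $p$-variation along the chains of each order interval for some $p<\infty$; then $\sigma_d(n)=O(n^{-1/p})$ there. Even in that case it may be impossible to make $h$ an embedding of uniform spaces (Example \ref{nonuniform}).

By a \emph{complete sublattice} we mean one that is closed under all nonempty suprema and infima.

\begin{cor}\label{vN}
For a complete distributive lattice $L$ the following conditions are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $L$ is isomorphic to a complete sublattice of a localizable measure algebra;
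\item the o.c.\ semimetrics in $D(L)$ that satisfy Condition {\rm(L)} separate the points of $L$.
\end{enumerate}
\end{cor}

\begin{proof}
(i)$\Rightarrow$(ii): If $\mu(e)<\infty$, then $d(x,y):=\mu(e\wedge(x\sd y))$ is o.c.\ and $\sigma_d(n)\le\mu(e)/n$. These semimetrics separate points.

(ii)$\Rightarrow$(i): The semimetrics in (ii) generate a Hausdorff o.c.\ uniformity $u=u^*$. The embedding of Theorem \ref{main} is continuous, so it preserves the suprema of increasing nets and the infima of decreasing nets. Being a lattice homomorphism, it preserves all nonempty suprema and infima.
\end{proof}

In the proof of Theorem \ref{main} two topologies were compared on a completion and then restricted. One cannot argue in the opposite direction, even for $u$ and $u^*$. This answers the question following \cite[Theorem 5.6]{ACW}.

\begin{exa}\label{dense}
There are a metrizable distributive uniform lattice $(L,u)$ and a dense sublattice $S$ such that $u|_S$ and $(u|_S)^*$ induce the same topology, whereas $u$ and $u^*$ do not.
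\end{exa}

\begin{proof}
Let $L$ consist of the pairs $(k,F)$, where $k\in\N\cup\{\infty\}$ and $F$ is a finite set of positive integers not exceeding $k$. Order $L$ componentwise and use the metric $|2^{-k}-2^{-k'}|+|F\sd F'|$. The pairs with $k<\infty$ form a dense sublattice $S$.

Suppose that $(k_\gamma,F_\gamma)\to(k,F)$ w.r.t.\ $(u|_S)^*$. Taking meets with $(k+1,\{1,\dots,k+1\})$, we see that eventually $k_\gamma=k$, and then that eventually $F_\gamma=F$. So both topologies on $S$ are discrete. In $L$, however, $(\infty,\{n\})\to(\infty,\emptyset)$ w.r.t.\ $u^*$, while the distance between these points is $1$.
\end{proof}

\section{Compact lattices and Talagrand's submeasure}

Let $T:=\prod_{n\ge1}\{1,\dots,2^n\}$. We need Talagrand's theorem together with an upper bound that is built into his construction. In his notation the bound is $\nu\le\psi$, where $\psi$ is defined by formulas (3.4) and (3.6)--(3.8) and the surrounding text of \cite[Section 3]{Ta}.

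\begin{theo}[\cite{Ta}, Theorem 1.1 and Sections 3--4]\label{tal}
There are a nonzero exhaustive submeasure $\nu$ on the algebra of clopen subsets of $T$ and positive integers $N(k)$, $k\ge1$, such that
\[\nu\bigl(\{z\in T:z_n\ne\tau(n)\text{ for all }n\in I\}\bigr)\le2^{-k}\]
whenever $|I|=N(k)$ and $\tau(n)\in\{1,\dots,2^n\}$ for $n\in I$.
\end{theo}

Let $\TT$ be the Hausdorff completion of this algebra under the semimetric $\nu(a\sd b)$. It is a complete Boolean algebra on which $\nu$ is strictly positive and order continuous, i.e.\ a Maharam algebra. The only special property of $\TT$ that we use is the following.

\begin{lem}\label{small}
For every $k$ and every finite set $\mathcal C$ there is a family $(t_C)_{C\in\mathcal C}$ in $\TT$ such that $\nu(t_C)\le2^{-k}$ for all $C$, and any $N(k)+1$ members of the family have join $1$.
\end{lem}

\begin{proof}
We may assume that $\mathcal C=\{1,\dots,m\}$. Choose $I$ with $|I|=N(k)$ and $2^n\ge m$ for all $n\in I$. Let $t_C$ be the class of the set $\{z:z_n\ne C\text{ for all }n\in I\}$. Each $z\in T$ lies outside at most $N(k)$ of these sets.
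\end{proof}

Since $N(k)$ does not depend on $\mathcal C$, we can fix the precision of a finite net before we know its size.

\begin{prop}\label{hom}
Let $L$ be a lattice with $0$ and $1$, and let $d\in D(L)$ be totally bounded with $d(0,1)>0$. Then there is a uniformly continuous lattice homomorphism $h:(L,d)\to\TT$ with $h(0)=0$ and $h(1)=1$.
\end{prop}

\begin{proof}
Represent $L$ by clopen subsets of $P$. Choose a decreasing sequence $\varepsilon_k>0$ with
\begin{equation}\label{eps}
\sum_k2^{N(1)+\dots+N(k)}\cdot3\varepsilon_k<d(0,1).
\end{equation}
Choose maps $\pi_k:L\to L$ with finite range which fix $0$ and $1$ and satisfy $d(\pi_kx,x)\le\varepsilon_k$ for all $x$. Let $F_k$ be the finite sublattice generated by the ranges of $\pi_k$ and $\pi_{k+1}$, and put
\[\mathcal C_k:=\{b\setminus a\,:\,a,b\in F_k,\ a\le b,\ d(a,b)\le3\varepsilon_k\}.\]
Take $(t_{k,C})_{C\in\mathcal C_k}$ from Lemma \ref{small}.

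Identify $\TT$ with the clopen algebra of its Stone space $Z$, and consider the closed set
\[R:=(Z\times P)\setminus\bigcup_k\bigcup_{C\in\mathcal C_k}(Z\setminus t_{k,C})\times C .\]
We claim that $R$ projects onto $Z$. Fix $z\in Z$. For each $k$ there are at most $N(k)$ sets $C\in\mathcal C_k$ with $z\notin t_{k,C}$. By \eqref{groups} and \eqref{eps}, no finite number of these sets covers $P$. By compactness some $p\in P$ lies in none of them, and then $(z,p)\in R$.

Since $\TT$ is complete, $Z$ is extremally disconnected. By Gleason's theorem \cite{Gl}, every continuous map from a compact Hausdorff space onto $Z$ has a continuous section. So there is a continuous $\varphi:Z\to P$ whose graph lies in $R$. Then $g(E):=\varphi^{-1}(E)$ is a Boolean homomorphism from the clopen algebra of $P$ into $\TT$, and $g(C)\le t_{k,C}$ for $C\in\mathcal C_k$. Writing $x\sd y$ as a union of two differences, we obtain
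\begin{equation}\label{g}
\nu(g(x)\sd g(y))\le2^{1-k}\qquad\text{if }x,y\in F_k\text{ and }d(x,y)\le3\varepsilon_k .
\end{equation}

As $d(\pi_kx,\pi_{k+1}x)\le2\varepsilon_k$, the limit $h(x):=\lim_kg(\pi_kx)$ exists by \eqref{g}, and $\nu(h(x)\sd g(\pi_kx))\le2^{2-k}$. Clearly $h(0)=0$ and $h(1)=1$. Since $d(\pi_k(x\vee y),\pi_kx\vee\pi_ky)\le3\varepsilon_k$, \eqref{g} shows that $h$ preserves joins; meets are treated in the same way. Finally, if $d(x,y)\le\varepsilon_k$, then $d(\pi_kx,\pi_ky)\le3\varepsilon_k$, and so $\nu(h(x)\sd h(y))\le10\cdot2^{-k}$.
\end{proof}

\begin{theo}\label{precompact}
Let $(L,u)$ be a Hausdorff distributive uniform lattice whose order intervals are totally bounded. Then $L$, with the $u^*$-topology, is topologically isomorphic to a sublattice of a power of $\TT$.
\end{theo}

\begin{proof}
The uniformity $u^*$ is totally bounded, so the completion $\tilde L$ of $(L,u^*)$ is compact. For $x<y$ in $\tilde L$ choose a continuous $d\in D(\tilde L)$ with $d(x,y)>0$. Apply Proposition \ref{hom} to $[x,y]$ and compose with $f_{x,y}$. The resulting continuous homomorphisms $\tilde L\to\TT$ separate points, and by compactness they define a topological embedding.
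\end{proof}

\begin{cor}\label{compact}
Every compact Hausdorff distributive topological lattice is topologically isomorphic to a sublattice of a power of $\TT$. Every compact Hausdorff topological semilattice is topologically isomorphic to a $\wedge$-subsemilattice of such a power. In the metrizable case the Maharam algebra $\TT^\N$ suffices.
\end{cor}

\begin{proof}
The unique uniformity of a compact topological lattice is a lattice uniformity, so Theorem \ref{precompact} gives the first assertion.

For a compact $\wedge$-semilattice $S$ we use the hyperspace construction familiar from \cite{La}. Union and the operation $A\cdot B:=\{a\wedge b:a\in A,\ b\in B\}$ are continuous on the compact space of nonempty closed subsets of $S$ with the Vietoris topology. The lower sets are those with $A\cdot S=A$, and for them $A\cdot B=A\cap B$. So they form a compact distributive topological lattice, in which $s\mapsto\{s\}\cdot S$ embeds $S$.

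In the metrizable case the complement of the diagonal is Lindel\"of, so countably many coordinates separate points.
\end{proof}

The following variant of Lawson's example \cite{La} shows that Corollary \ref{compact} in turn implies the existence of a Maharam algebra which is not a measure algebra.

\begin{exa}\label{lawson}
There is a compact metrizable distributive topological lattice with $0\ne1$ on which every continuous real-valued modular function is constant. Hence it has no nonconstant continuous homomorphism into a localizable measure algebra.
\end{exa}

\begin{proof}
Let $S$ be the set of pairs $(t,A)$, where $t\in[0,1]$, $A=(A_n)_{n\ge1}$, $A_n\subseteq\{1,\dots,4^n\}$, and either $t=1$ or $|A_n|\le2^{nt}$ for all $n$. It is compact and metrizable in the product topology. In the componentwise order, the join of $(t,A)$ and $(t',A')$ is $(t'',(A_n\cup A'_n)_n)$, where
\[t''=\min\Bigl\{1,\ \max\bigl\{t,\,t',\,\sup_n\tfrac1n\log_2|A_n\cup A'_n|\bigr\}\Bigr\}.\]
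Restricting the supremum to $n\le m$ changes $t''$ by at most $1/m$, so the join is continuous. As in the previous proof, the closed upper subsets of $S$ containing $Z:=\{t=1\}$ form a compact metrizable distributive lattice, with $0=Z$ and $1=S$.

For $j\le4^n$ let $x_{n,j}:=Z\cup\{(t,A)\in S:j\in A_n\}$. Any point of $S$ is moved into $x_{n,j}$ by adding $j$ to $A_n$ and raising $t$ by at most $1/n$. Hence $x_{n,j}\to1$ as $n\to\infty$, uniformly in $j$. On the other hand, $M_i(x_{n,1},\dots,x_{n,4^n})=0$ for $i>2^n$.

Let $h$ be continuous and modular, with $h(0)=0$. By \eqref{sort}, $|4^{-n}\sum_jh(x_{n,j})|\le2^{-n}\max|h|$, and therefore $h(1)=0$. Applying this to $y\mapsto h(x\wedge y)$ gives $h(x)=0$ for every $x$.
\end{proof}

\section{Sharpness of Condition (L)}

In this section, let $(s_n)$ be a decreasing sequence of positive numbers with $\sum_{n\ge2}s_n/(n\log n)=\infty$. We may assume that $s_n\le1$.

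We shall construct a lattice containing infinitely many pairs $a_j\le b_j$, with $a_j$ close to $0$ and $b_j$ close to $1$, such that the differences $b_j\setminus a_j$ have bounded overlap. This cannot happen in an exhaustive Boolean algebra. Related covering patterns underlie the pathological submeasures of \cite{DR,HC}, and the device of making a doubling of size almost free goes back to \cite{La}. The work lies in obtaining exhaustivity at the prescribed rate, for which we add independent noise.

We begin with the parameters. Put
\[R_k:=2^{2^{7k}},\qquad\lambda_k:=s_{R_{k+1}},\qquad Q_k:=2^{k2^{k+1}}.\]
By \eqref{cond}, $\sum\lambda_k=\infty$. So there are integers $0=K_0<K_1<\dots$ such that the blocks $I_n:=\{K_{n-1}+1,\dots,K_n\}$ satisfy
\[\Lambda_n:=\sum_{l\in I_n}\lambda_l\ge2^nQ_{K_{n-1}}.\]
For $l\in I_n$ let $w_l:=\lambda_l/\Lambda_n$. If $K_n>k\ge0$, let $l(n,k)$ be the least element of $I_n$ greater than $k$. Put $\delta_k:=\sum_{n:K_n>k}w_{l(n,k)}$. Then $\delta_{K_n}\le2^{-n}$ for $n\ge0$, and
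\begin{equation}\label{delta}
Q_{K_{n-1}}\,\delta_k\le\lambda_k,\qquad Q_k\,\delta_{K_n}\le\lambda_k\qquad(k\in I_n).
\end{equation}

Let $J$ be the disjoint union of countably infinite sets $J_1,J_2,\dots$, and let $\Omega:=\{(A,B):A\subseteq B\subseteq J\}$, ordered componentwise. Let $L_0$ be the lattice of subsets of $\Omega$ generated by $\emptyset$, $\Omega$ and the sets
\[a_j:=\{(A,B):j\in A\},\qquad b_j:=\{(A,B):j\in B\}\qquad(j\in J).\]
It is countable, and its elements are upper sets.

Let $\omega$ be the random subset of $J$ which contains each $j\in J_n$ with probability $2^{-n}$. Let $\ell_n$ be a random element of $I_n$ with $\PP(\ell_n=l)=w_l$, and write $\ell=(\ell_n)$. All these choices are independent.

A \emph{plan} is a sequence $S=(S_l)_{l\ge1}$ of finite sets with $S_l\subseteq J_n$ for $l\in I_n$. We call $l$ a \emph{level}, and perform set operations on plans level by level. Put $S[\ell]:=\bigcup_nS_{\ell_n}$ and, for $E$ in the algebra generated by $L_0$,
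\[\mu_S(E):=\PP\bigl((\omega,\ \omega\cup S[\ell])\in E\bigr).\]
For $x\in L_0$, the number $\mu_S(x)$ increases with $S$. A plan is \emph{admissible} if $|S_l|\le2^l$ for all $l$. It is \emph{$k$-admissible} if $|S_l|\le2^l$ for $l\le k$ and $|S_l|\le2^{l+1}$ for $l>k$.

\begin{lem}\label{shift}
If $S$ is $k$-admissible, there is an admissible plan $S'$ which agrees with $S$ at all levels $l\le k$ and satisfies $|\mu_S(E)-\mu_{S'}(E)|\le\delta_k$ for all $E$.
\end{lem}

\begin{proof}
For each $n$ with $K_n>k$ let $l_0:=l(n,k)$, and put $S'_{l_0}:=\emptyset$ and $S'_{l+1}:=S_l$ for $l_0\le l<K_n$. Consider the measure which gives mass $w_l$ to $S_l$ for $l\in I_n$, $l<l_0$, and mass $w_{l+1}$ to $S_l$ for $l_0\le l<K_n$. Its total mass is $1-w_{l_0}$. Since $w_l$ decreases on $I_n$, it is dominated by the distributions of both $S_{\ell_n}$ and $S'_{\ell_n}$. So these two random sets can be coupled to differ with probability at most $w_{l_0}$. Do this independently for each $n$.
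\end{proof}

For $x,y\in L_0$ define
\begin{gather*}
\Phi(x):=\sup\{\mu_S(x):S\text{ admissible}\},\\
d(x,y):=\sup_{c,e\in L_0}\bigl|\Phi(f_{c,e}(x))-\Phi(f_{c,e}(y))\bigr|.
\end{gather*}
The maps $f_{c,e}$ are closed under composition, and they include the identity and the maps $x\mapsto x\vee z$ and $x\mapsto x\wedge z$. Hence $d\in D(L_0)$ and $d(\emptyset,\Omega)=1$. Since $f_{c,e}(x)\sd f_{c,e}(y)\subseteq x\sd y$, we also have
\begin{equation}\label{upper}
d(x,y)\le\sup\{\mu_S(x\sd y):S\text{ admissible}\}.
\end{equation}

\begin{lem}\label{pattern}
Let $n\ge1$ and $m:=2^{K_n}$.
\begin{enumerate}[{\rm(i)}]
\item For $j\in J_n$ we have $d(\emptyset,a_j)\le2^{-n}$ and $d(b_j,\Omega)\le2^{1-n}$.
\item Let $j_1,\dots,j_r\in J_n$ be distinct and $1\le i\le r-m$. Put $x:=M_i(a_{j_1},\dots,a_{j_r})$ and $y:=M_{i+m}(b_{j_1},\dots,b_{j_r})$. Then $d(x,x\vee y)=0$.
\end{enumerate}
\end{lem}

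\begin{proof}
For admissible $S$ we have $\mu_S(a_j)=2^{-n}$, and $\mu_S(y\setminus x)=0$ because $|S[\ell]\cap J_n|\le m$. So (ii) and the first half of (i) follow from \eqref{upper}.

Given an admissible $S$, let $S^+$ be obtained by adding $j$ to $S_l$ for all $l\in I_n$. Then $S^+$ is $K_{n-1}$-admissible and $\mu_{S^+}(b_j)=1$. For $f=f_{c,e}$, Lemma \ref{shift} gives
\[\mu_S(f(\Omega))\le\mu_{S^+}(f(\Omega))=\mu_{S^+}(f(b_j))\le\Phi(f(b_j))+\delta_{K_{n-1}}.\]
Hence $d(b_j,\Omega)\le\delta_{K_{n-1}}\le2^{1-n}$.
\end{proof}

To estimate $\sigma_d$, fix $k\ge1$. The \emph{head} of a plan is the plan obtained by emptying all levels above $k$. By a head we always mean the head of an admissible plan. For a head $H$ and $x\in L_0$ let
\[\Phi_H(x):=\sup\{\mu_S(x):S\text{ admissible with head }H\}.\]
This number lies in $[0,1]$ and increases with both $x$ and $H$.

\begin{lem}\label{heads}
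\leavevmode
\begin{enumerate}[{\rm(i)}]
\item If $x\le y$ in $L_0$, then $d(x,y)\le2\lambda_k+\sup_H\bigl(\Phi_H(y)-\Phi_H(x)\bigr)$.
\item Let $r\ge2$, and let $H_1,\dots,H_r$ be heads with $H_i\cap H_{i'}=H$ for $i\ne i'$. Then for every $x\in L_0$
\[\frac1r\sum_{i=1}^r\Phi_{H_i}(x)\le\Phi_H(x)+2\lambda_k+\sqrt{Q_k/r}.\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $f=f_{c,e}$, and let $S$ and $S^*$ be admissible plans with the same head $H$. Then $U:=S\cup S^*$ is $k$-admissible and has head $H$. By Lemma \ref{shift},
\begin{align*}
\mu_S(f(y))\le\mu_U(f(y))&\le\mu_U(f(x))+\mu_U(y)-\mu_U(x)\\
&\le\Phi(f(x))+\Phi_H(y)+2\delta_k-\mu_{S^*}(x).
\end{align*}
Optimize over $S^*$, and then take the supremum over $S$ and $f$. This proves (i), since $\delta_k\le\lambda_k$ by \eqref{delta}.

(ii) Let $k\in I_n$ and $\xi>0$. Choose an admissible $S^*$ with head $H$ and $\mu_{S^*}(x)\ge\Phi_H(x)-\xi$. Let $S^i$ be any admissible plan with head $H_i$. Let $U^i$ be the union of $S^*$ with the part of $S^i$ above level $K_n$, and let $V^i$ be the union of $S^*$ with the part of $S^i$ above level $k$. For a plan $S$, write $X_S$ for the indicator of the event $(\omega,\omega\cup S[\ell])\in x$. Then $X_{S^*}\le X_{U^i}\le X_{V^i}$. The plan $U^i$ is $K_n$-admissible, $V^i$ is $k$-admissible, and both have head $H$. So Lemma \ref{shift} gives
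\begin{equation}\label{incr}
\EE(X_{U^i}-X_{S^*})\le\delta_{K_n}+\xi,\qquad\EE(X_{V^i}-X_{U^i})\le\delta_k+\xi .
\end{equation}
Moreover, $U^i$ and $V^i$ differ only at levels $k<l\le K_n$. Hence $X_{V^i}=X_{U^i}$ unless $\ell_n>k$.

Put $T_i:=H_i\setminus H$ and
\[W_i:=\frac{\chi_{\{T_i[\ell]\subseteq\omega\}}}{\PP(T_i[\ell]\subseteq\omega\mid\ell)} .\]
The set $T_i[\ell]$ has fewer than $2^{k+1}$ elements, each of which belongs to $\omega$ with probability at least $2^{-n}\ge2^{-k}$. Thus $W_i\le Q_k$. If $\ell_n>k$, then only levels $l\le K_{n-1}$ contribute to $T_i[\ell]$, and the same count gives the better bound $W_i\le Q_{K_{n-1}}$.

Given $\ell$, multiplication by $W_i$ turns the distribution of $\omega$ into that of $\omega\cup T_i[\ell]$. Since $x$ is an upper set and $S^i\subseteq T_i\cup V^i$, it follows that $\mu_{S^i}(x)\le\EE(W_iX_{V^i})$. Now \eqref{incr} and the two bounds for $W_i$ yield
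\[\mu_{S^i}(x)\le\EE(W_iX_{S^*})+Q_k(\delta_{K_n}+\xi)+Q_{K_{n-1}}(\delta_k+\xi).\]
By \eqref{delta}, the last two terms add up to at most $2\lambda_k+2Q_k\xi$.

Given $\ell$, the sets $T_i[\ell]$ are pairwise disjoint. So the $W_i$ are conditionally independent, with mean $1$ and variance at most $Q_k$. Hence $\EE|\frac1r\sum_iW_i-1|\le\sqrt{Q_k/r}$, and
\[\frac1r\sum_{i=1}^r\mu_{S^i}(x)\le\Phi_H(x)+\sqrt{Q_k/r}+2\lambda_k+2Q_k\xi .\]
Take the supremum over the plans $S^i$ and let $\xi\to0$.
\end{proof}

We use the sunflower lemma of Erd\H os and Rado \cite{ER}: among more than $m!\,(t-1)^m$ distinct sets of size $m$, there are $t$ whose pairwise intersections all coincide.

\begin{prop}\label{rate}
For every $k\ge1$ we have $\sigma_d(R_k)\le4\lambda_k+2/Q_k$.
\end{prop}

\begin{proof}
Suppose that all steps of a chain $x_0\le\dots\le x_{R_k}$ are longer than $4\lambda_k+2/Q_k$. By Lemma \ref{heads}(i) there are heads $H_i$ with
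\begin{equation}\label{steps}
\Phi_{H_i}(x_i)-\Phi_{H_i}(x_{i-1})>2\lambda_k+2/Q_k\qquad(1\le i\le R_k).
\end{equation}
Regard $H_i$ as a set of pairs $(l,j)$. It has fewer than $m:=2^{k+1}$ elements. Pad it to size $m$ with dummy elements used for no other index. For $t:=Q_k^4$ we have
\[\log_2\bigl((mt)^m\bigr)=m(k+1+4km)\le20k\,4^k\le2^{7k}.\]
So the sunflower lemma gives $t$ indices $i$ and a head $H$ such that any two of the corresponding heads $H_i$ intersect in $H$.

Split these indices into $Q_k$ consecutive groups of size $r:=Q_k^3$. Let $p$ and $q$ be the first and last index of a group. For $i$ in this group,
\[\Phi_{H_i}(x_i)\le\Phi_{H_i}(x_q),\qquad\Phi_{H_i}(x_{i-1})\ge\Phi_H(x_{p-1}).\]
Averaging \eqref{steps} over the group and applying Lemma \ref{heads}(ii) to $x_q$, we obtain $\Phi_H(x_q)-\Phi_H(x_{p-1})>1/Q_k$. Adding over the $Q_k$ groups, we find that $\Phi_H$ increases by more than $1$ along the chain, which is impossible.
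\end{proof}

Recall that a locally solid $\ell$-group is \emph{pre-Lebesgue} if its increasing order bounded sequences are Cauchy.

\begin{theo}\label{exotic}
Let $(s_n)$ be a decreasing sequence of positive numbers with $\sum_{n\ge2}s_n/(n\log n)=\infty$. Then there are a complete distributive lattice $L$ with $0\ne1$ and a complete, separable, o.c.\ metric $d\in D(L)$ such that:
\begin{enumerate}[{\rm(i)}]
\item $\sigma_d(n)\le s_n+1/\log(n+1)$ for all $n$;
\item every continuous increasing modular function from $L$ into a Hausdorff pre-Lebesgue locally solid commutative $\ell$-group is constant.
\end{enumerate}
\end{theo}

\begin{proof}
We may assume that $s_n\to0$; otherwise replace $s_n$ by a small multiple of $1/\log\log(n+2)$. Let $(L_0,d)$ be as above. If $k\ge1$ and $R_k\le n<R_{k+1}$, then $\lambda_k\le s_n$ and $\log(n+1)\le2^{7(k+1)}\le2^{10}Q_k$. If $n<R_1$, then $\sigma_d(n)\le1\le2^7/\log(n+1)$. So Proposition \ref{rate} gives
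\[\sigma_d(n)\le2^{11}\bigl(s_n+1/\log(n+1)\bigr)\qquad(n\ge1).\]
Divide $d$ by $2^{11}$, identify points at distance $0$, and let $L$ be the completion. The last two operations do not change $\sigma_d$, so (i) holds. By Theorem \ref{weber}(i), $L$ is a complete lattice and $d$ is o.c.

Let $h$ be a function as in (ii). Fix $n$, let $m:=2^{K_n}$, and enumerate $J_n$ as $j_1,j_2,\dots$. For $r>m$, Lemma \ref{pattern}(ii) says that $M_{i+m}(b_{j_1},\dots,b_{j_r})\le M_i(a_{j_1},\dots,a_{j_r})$ in $L$ whenever $1\le i\le r-m$. By \eqref{sort},
\begin{equation}\label{overlap}
\sum_{i=1}^r\bigl(h(b_{j_i})-h(a_{j_i})\bigr)\le m\bigl(h(1)-h(0)\bigr).
\end{equation}
The terms are nonnegative, so the pre-Lebesgue property gives $h(b_{j_i})-h(a_{j_i})\to0$ as $i\to\infty$.

Let $V$ be a neighbourhood of $0$ in the group. By Lemma \ref{pattern}(i) and continuity, we can choose $n$ so that $h(a_j)-h(0)\in V$ and $h(1)-h(b_j)\in V$ for all $j\in J_n$. For some $j\in J_n$ we also have $h(b_j)-h(a_j)\in V$. Hence $h(1)-h(0)\in V+V+V$. It follows that $h(1)=h(0)$, and $h$ is constant because it is increasing.
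\end{proof}

The term $1/\log(n+1)$ in (i) contributes a convergent series to (L), so it does not affect the threshold.

\begin{cor}
The metric of Theorem \ref{exotic} can be chosen uniformly exhaustive, with $\sigma_d(n)=O(1/\log\log n)$. Every continuous lattice homomorphism from $L$ into a Hausdorff Lebesgue locally solid Riesz space, or into a Maharam algebra, is constant. Moreover, $L$ is not isomorphic to a complete sublattice of a product of Maharam algebras.
\end{cor}

\begin{proof}
Take $s_n=1/\log\log(n+2)$. A Hausdorff Lebesgue topology is pre-Lebesgue \cite[Theorem 3.23]{AB}. A Maharam algebra $\mathfrak A$ is a topological sublattice of $L^0(\mathfrak A)$, on which convergence in submeasure is such a topology (see \cite[\S393]{Fr}). This gives the second assertion.

An embedding as a complete sublattice would induce a Hausdorff o.c.\ lattice uniformity on $L$. By Theorem \ref{weber}(ii) it would be continuous, and hence constant.
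\end{proof}

Finally, a simpler form of the construction shows that Theorem \ref{main} cannot be strengthened from topologies to uniformities.

\begin{exa}\label{nonuniform}
There are a bounded distributive lattice and a metric $d$ in its class $D$ with $\sigma_d(n)=O(n^{-1/4})$, such that no lattice homomorphism into a pre-Lebesgue locally solid Riesz space is an embedding of uniform spaces.
\end{exa}

\begin{proof}
Take $L_0$ as above, but let $\omega$ contain each $j\in J$ with probability $1/2$. Put
\[\mu(E):=\PP((\omega,\omega)\in E),\qquad\mu_j(E):=\PP((\omega,\omega\cup\{j\})\in E),\]
and $d(x,y):=\sup_j\mu_j(x\sd y)$. Use the densities $2\chi_{\{j\in\omega\}}$ as in Lemma \ref{heads}(ii). For $x\in L_0$ and distinct $j_1,\dots,j_r$ this gives $\frac1r\sum_i\mu_{j_i}(x)\le\mu(x)+r^{-1/2}$. Also $\mu(x)\le\mu_j(x)$ for all $j$.

Consider a chain with $n$ steps longer than $\varepsilon$. Each $\mu_j$ gives mass greater than $\varepsilon$ to fewer than $1/\varepsilon$ of them, so at least $\varepsilon n$ steps are witnessed by distinct indices $j$. As in Proposition \ref{rate}, each consecutive group of $\lceil4/\varepsilon^2\rceil$ such steps increases $\mu$ by at least $\varepsilon/2$. Hence $n=O(\varepsilon^{-4})$.

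Now pass to the Hausdorff quotient. Inequality \eqref{overlap} holds there with $m=1$. So $h(b_j)-h(a_j)\to0$ along any enumeration of $J$, for every homomorphism $h$ as in the statement. But $d(a_j,b_j)=1/2$ for all $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACW} K. Abela, E. Chetcuti and H. Weber, \emph{Lattice uniformities inducing unbounded convergence}, arXiv:2209.09831.

\bibitem{AB} C. D. Aliprantis and O. Burkinshaw, \emph{Locally solid Riesz spaces with applications to economics}, 2nd ed., Amer. Math. Soc., Providence, RI, 2003.

\bibitem{ABC} A. Avallone, G. Barbieri and R. Cilia, \emph{Control and separating points of modular functions}, Math. Slovaca \textbf{49} (1999), 155--182.

\bibitem{DR} R. O. Davies and C. A. Rogers, \emph{The problem of subsets of finite positive measure}, Bull. London Math. Soc. \textbf{1} (1969), 47--54.

\bibitem{DOT} Y. Deng, M. O'Brien and V. G. Troitsky, \emph{Unbounded norm convergence in Banach lattices}, Positivity \textbf{21} (2017), 963--974.

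\bibitem{ER} P. Erd\H os and R. Rado, \emph{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{Fr} D. H. Fremlin, \emph{Measure theory, Vol.~3: Measure algebras}, 2nd ed., Torres Fremlin, Colchester, 2012.

\bibitem{Gl} A. M. Gleason, \emph{Projective topological spaces}, Illinois J. Math. \textbf{2} (1958), 482--489.

\bibitem{HC} W. Herer and J. P. R. Christensen, \emph{On the existence of pathological submeasures and the construction of exotic topological groups}, Math. Ann. \textbf{213} (1975), 203--210.

\bibitem{KR} N. J. Kalton and J. W. Roberts, \emph{Uniformly exhaustive submeasures and nearly additive set functions}, Trans. Amer. Math. Soc. \textbf{278} (1983), 803--816.

\bibitem{Ke} J. L. Kelley, \emph{Measures on Boolean algebras}, Pacific J. Math. \textbf{9} (1959), 1165--1177.

\bibitem{La} J. D. Lawson, \emph{Lattices with no interval homomorphisms}, Pacific J. Math. \textbf{32} (1970), 459--465.

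\bibitem{Ta} M. Talagrand, \emph{Maharam's problem}, Ann. of Math. (2) \textbf{168} (2008), 981--1009; arXiv:math/0601689.

\bibitem{T} M. A. Taylor, \emph{Unbounded topologies and $uo$-convergence in locally solid vector lattices}, J. Math. Anal. Appl. \textbf{472} (2019), 981--1000.

\bibitem{W91} H. Weber, \emph{Uniform lattices I: A generalization of topological Riesz spaces and topological Boolean rings}, Ann. Mat. Pura Appl. (4) \textbf{160} (1991), 347--370.

\bibitem{W93} H. Weber, \emph{Uniform lattices II: Order continuity and exhaustivity}, Ann. Mat. Pura Appl. (4) \textbf{165} (1993), 133--158.

\bibitem{W3} H. Weber, \emph{Metrization of uniform lattices}, Czechoslovak Math. J. \textbf{43} (1993), 271--280.

\bibitem{W02} H. Weber, \emph{Two extension theorems. Modular functions on complemented lattices}, Czechoslovak Math. J. \textbf{52} (2002), 55--74.

\end{thebibliography}

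\end{document}
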